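\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Scholium}[Theorem]{Scholium}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\El}{\mathcal{E}}
\newcommand{\ulEl}{\underline{\mathcal{E}}}
\newcommand{\Emono}{\mathcal{E}^{\mathrm{mono}}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Lm}{\Lambda}
\newcommand{\crown}{\mathop{\textup{ind-crown}}\nolimits}
\DeclareMathOperator{\Ob}{Ob}
\newenvironment{aside}{\begin{quote}\footnotesize}{\end{quote}}

\begin{document}
\title{On lifting stable diagrams by choosing representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\begin{quote}
\begin{center}{\bf Abstract}\end{center}
A theorem of K\"unzer states that a diagram on an ind-flat finite poset with values in the stable category of a
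Frobenius category $\El$ is isomorphic to the image of a commutative diagram of pure monomorphisms in $\El$.
We give a short proof. It rests on the remark that the representatives of a stable cocone on a diagram of pure
monomorphisms form an inverse system of sets with surjective maps. The lift is built in a single pass through
the poset, without direct limits and without changing anything already built.
\end{quote}
\end{small}

{\footnotesize\parskip0pt\tableofcontents}

\setcounter{section}{-1}

\section{Introduction}

\subsection{The problem}

Consider a Frobenius category $\El$, its stable category $\ulEl$, and a diagram $X$ on a finite poset $D$ with values
in $\ulEl$. By a {\it lift} of $X$ we mean a commutative diagram $Y$ on $D$ consisting of pure monomorphisms in $\El$,
together with an isomorphism from its image $\ul{Y}$ to $X$.

{\sc K\"unzer} proved that a lift exists whenever $D$ is {\it ind-flat} \cite[Sec.~3]{Ku07}. This condition asks that a
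certain graph, formed from the elements below $d$, be a forest for each $d\in D$; see Definition~\ref{DefFlat}.
It holds, for instance, for a product of two finite chains.

His proof, the only one I know of, constructs direct limits of diagrams of pure monomorphisms. It uses them to enlarge
the objects of the diagram until all triangles commute, and then to enlarge them again until all morphisms are pure
monomorphisms. We want to dispense with the direct limits and with both rounds of replacements.

\subsection{Result}

{\bf Theorem} (K\"unzer; Theorem~\ref{ThDense} below). {\it If $\El$ is a Frobenius category and $D$ is an ind-flat
finite poset, then every diagram on $D$ with values in $\ulEl$ has a lift.}

Assume a lift $Y$ to be known strictly below some $d\in D$. To continue it to $d$, we need two cocones on $Y$ in $\El$.
The first should represent the given stable morphisms to $X_d$. The second should consist of pure monomorphisms to a
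bijective object $N$. We can then put $Y_d = X_d\oplus N$.

Both come from the same source. Over a forest, compatible representatives of a stable cocone can be chosen one after the
other, and the first choice is free (Lemmata~\ref{LemThread} and~\ref{LemCocone}). This gives the first cocone.
For the second, we choose representatives of the {\it zero} cocone, starting with a pure monomorphism into a bijective
object. We do so once for each maximal element below $d$ and take the direct sum of the targets.

No result of \cite{Ku07} is used. The ideas taken from there and from elsewhere are listed in Section~\ref{SecWork}.

\subsection{Notation and conventions}
\label{SecNot}

\begin{footnotesize}
\begin{itemize}
\item[(i)] The composite of $f\colon A\to B$ and $g\colon B\to C$ is written $fg$. Accordingly, a morphism into a direct
sum is a row.
\item[(ii)] For an element $p$ of a poset $P$, put $\Lm(p) := \{q\in P : q\le p\}$ and $\Lm^0(p) := \{q\in P : q<p\}$.
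We write $\max(P)$ for the set of maximal elements of $P$.
\item[(iii)] Exact categories are those of Quillen; see \cite[Def.~2.1]{Bu10}, where pure monomorphisms are called
admissible monics. Isomorphisms and inclusions $A\to A\oplus B$ are pure monomorphisms, and so are composites and direct
sums of pure monomorphisms \cite[2.1, 2.3, 2.7, 2.9]{Bu10}. The subcategory of pure monomorphisms of $\El$ is $\Emono$.
\item[(iv)] An object $N$ is {\it injective} if morphisms to $N$ extend along pure monomorphisms, and {\it bijective} if
it has the dual property as well. An exact category $\El$ is {\it Frobenius} if every object admits a pure monomorphism
to, and a pure epimorphism from, a bijective object.
\item[(v)] The {\it stable category} $\ulEl$ has the objects of $\El$. Its morphisms are those of $\El$, taken modulo
the ones that factor through a bijective object. We write $\ul{f}$ for the class of $f$, and call $f$ a
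{\it representative} of $\ul{f}$.
\item[(vi)] For a category $\mathcal{C}$, we write $\mathcal{C}(P)$ for the category of functors, or {\it diagrams,}
from $P$ to $\mathcal{C}$. The morphisms of diagrams $X$ and $Y$ are called $\xi_{p,q}\colon X_p\to X_q$ and
$\eta_{p,q}\colon Y_p\to Y_q$, where $p\le q$. A {\it cocone} from $Y$ to an object $Z$ is a family
$(f_p\colon Y_p\to Z)_{p\in P}$ with $\eta_{p,q}f_q = f_p$ for $p\le q$.
\end{itemize}
\end{footnotesize}

\section{Forests and threads}

\subsection{Forests}

\begin{Definition}[{\cite[Secs.~1.1, 2.1]{Ku07}}]
\label{DefFlat}
For a finite poset $P$, let $\crown(P)$ be the graph with vertex set
\[
\bigcup_{m,\,n\,\in\,\max(P)} \max\bigl(\Lm(m)\cap\Lm(n)\bigr)
\]
that has an edge between the vertices $e$ and $m$ whenever $e<m$ and $m\in\max(P)$. Taking $m=n$, we see that all
maximal elements of $P$ are vertices.

A finite poset $D$ is {\it ind-flat} if, for every $d\in D$, the graph $\crown(\Lm^0(d))$ is a forest, i.e.\ has no cycle.
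\end{Definition}

\begin{aside}
In \cite{Ku07}, the condition on the graph is called componentwise $1$-connectedness, and is expressed as the injectivity
of the $\mathbf{Q}$-linear map that sends each edge $e<m$ to $m-e$. This is the same condition. The suitably signed sum of
the edges of a cycle is a nonzero element of the kernel. Conversely, no vertex meets exactly one of the edges occurring in
a nonzero element of the kernel, so these edges contain a cycle.
\end{aside}

\subsection{Threads}

\begin{Definition}
A {\it surjective system} $S$ on a poset $P$ is a contravariant functor from $P$ to nonempty sets whose maps
$S_q\to S_p$, $s\mapsto s|_p$, are surjective for all $p\le q$. A {\it thread} of $S$ is a family
$(s_p\in S_p)_{p\in P}$ with $s_q|_p = s_p$ for all $p\le q$.
\end{Definition}

\begin{Lemma}
\label{LemThread}
Let $P$ be a finite poset whose ind-crown is a forest. Then every surjective system on $P$ has a thread. The value of
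this thread at one given maximal element of $P$ may be prescribed.
\end{Lemma}

\begin{proof}
Pick a root $r$ in each component of $\crown(P)$, and an element $t_r\in S_r$. If a value at a maximal element is
prescribed, take these as $r$ and $t_r$ in the component concerned. Every vertex $v$ other than a root has a unique
neighbour $u$ nearer to the root. In the order of increasing distance from the root, put $t_v := t_u|_v$ if $v<u$, and use
surjectivity to pick $t_v\in S_v$ with $t_v|_u = t_u$ if $v>u$. In a forest, every edge is of this form $\{u,v\}$. Hence
$t_m|_e = t_e$ for every edge $e<m$.

For $p\in P$, put $s_p := t_m|_p$, where $p\le m\in\max(P)$. If $n\ne m$ is another maximal element above $p$, pick
$e\in\max(\Lm(m)\cap\Lm(n))$ with $p\le e$. Then $e<m$ and $e<n$ are edges, whence
\[
t_m|_p \;=\; t_e|_p \;=\; t_n|_p\;.
\]
So $s_p$ is independent of $m$. For $p\le q$, we may therefore use the same $m$ for both, and get $s_q|_p = s_p$.
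Finally, $s_m = t_m$ for $m\in\max(P)$, so the prescribed value is attained.
\end{proof}

\section{Representatives}

From now on, $\El$ is a Frobenius category.

\subsection{Representing a stable cocone}

\begin{Lemma}
\label{LemCocone}
Let $P$ be a finite poset whose ind-crown is a forest, and let $Y\in\Ob\Emono(P)$. For every cocone
$(\alpha_p\colon Y_p\to Z)_{p\in P}$ in $\ulEl$, there is a cocone $(f_p\colon Y_p\to Z)_{p\in P}$ in $\El$ such that
$f_p$ represents $\alpha_p$ for all $p$. The representative at one given maximal element of $P$ may be prescribed.
\end{Lemma}

\begin{proof}
Let $S_p$ be the nonempty set of representatives of $\alpha_p$. For $p\le q$ and $g\in S_q$, put
$g|_p := \eta_{p,q}\,g\in S_p$. The cocones in question are the threads of $S$. By Lemma~\ref{LemThread}, it is enough
to show that $S_q\to S_p$ is surjective.

Let $f\in S_p$, and pick any $g\in S_q$. Since $f$ and $\eta_{p,q}\,g$ both represent $\alpha_p$, we have
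$f-\eta_{p,q}\,g = ab$ for some $a\colon Y_p\to N$ and $b\colon N\to Z$ with $N$ bijective. Since $\eta_{p,q}$ is a pure
monomorphism, we have $a = \eta_{p,q}\,a'$ for some $a'\colon Y_q\to N$. Then $g+a'b$ lies in $S_q$, and
$\eta_{p,q}(g+a'b) = f$.
\end{proof}

\subsection{Recognising a pure monomorphism}

\begin{Lemma}
\label{LemMono}
A morphism into a finite direct sum is a pure monomorphism as soon as one of its components is.
\end{Lemma}

\begin{proof}
Write it as $(i\;\,f)\colon A\to B\oplus Z$, with $i$ a pure monomorphism. It is the composite
\[
A \xrightarrow{\;(1\;\,0)\;} A\oplus Z
  \xrightarrow{\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)} A\oplus Z
  \xrightarrow{\left(\begin{smallmatrix}i&0\\0&1\end{smallmatrix}\right)} B\oplus Z\;,
\]
and each factor is a pure monomorphism by Section~\ref{SecNot}.(iii).
\end{proof}

\section{Density}

\begin{Theorem}[K\"unzer]
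\label{ThDense}
For every Frobenius category $\El$ and every ind-flat finite poset $D$, the functor
\[
\Emono(D)\;\longrightarrow\;\ulEl(D)\;,\qquad Y\;\longmapsto\;\ul{Y}\;,
\]
is dense, i.e.\ surjective on isomorphism classes.
\end{Theorem}

\begin{proof}
Let $X\in\Ob\ulEl(D)$. By recursion on the cardinality of $\Lm(d)$, we construct for each $d\in D$ an object $Y_d$, pure
monomorphisms $\eta_{p,d}\colon Y_p\to Y_d$ for $p<d$, and an isomorphism $\varphi_d\colon Y_d\to X_d$ in $\ulEl$ such that
\begin{align}
\eta_{p,q}\,\eta_{q,d} &\;=\; \eta_{p,d} && \text{for $p<q<d$,} \label{EqComm}\\
\ul{\eta_{p,d}}\;\varphi_d &\;=\; \varphi_p\,\xi_{p,d} && \text{for $p<d$.} \label{EqNat}
\end{align}
With $\eta_{d,d} := 1$, these data form a diagram $Y\in\Ob\Emono(D)$ and an isomorphism $\varphi\colon\ul{Y}\to X$.

Assume the construction to be done on $P := \Lm^0(d)$. The ind-crown of $P$ is a forest, so Lemma~\ref{LemCocone}
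applies to the diagram $Y$ obtained on $P$. We use it in two ways.
\begin{itemize}
\item[(a)] The morphisms $\varphi_p\,\xi_{p,d}\colon Y_p\to X_d$ form a cocone in $\ulEl$, because
$\ul{\eta_{p,q}}\,\varphi_q\,\xi_{q,d} = \varphi_p\,\xi_{p,q}\,\xi_{q,d} = \varphi_p\,\xi_{p,d}$ for $p\le q$ in $P$.
Represent it by a cocone $(f_p)_{p\in P}$ in $\El$.
\item[(b)] For each $m\in\max(P)$, pick a pure monomorphism $i_m\colon Y_m\to N_m$ with $N_m$ bijective. It represents
zero. Represent the zero cocone to $N_m$ by a cocone $(g^m_p)_{p\in P}$ in $\El$ with $g^m_m = i_m$.
\end{itemize}
Put
\[
Y_d \;:=\; X_d\,\oplus\bigoplus_{m\in\max(P)} N_m\;,\qquad
\eta_{p,d} \;:=\; \bigl(\,f_p\;\;\,(g^m_p)_{m\in\max(P)}\,\bigr)\quad\text{for $p\in P$,}
\]
and let $\varphi_d$ be the class of the projection onto $X_d$. It is an isomorphism, the $N_m$ being bijective.
Equation \eqref{EqComm} holds since each component of the family $(\eta_{p,d})_{p\in P}$ is a cocone. Equation
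\eqref{EqNat} holds since $f_p$ represents $\varphi_p\,\xi_{p,d}$. Finally, each $p\in P$ satisfies $p\le m$ for some
$m\in\max(P)$. The component $g^m_p = \eta_{p,m}\,i_m$ is then a pure monomorphism, and hence so is $\eta_{p,d}$, by
Lemma~\ref{LemMono}.
\end{proof}

\begin{Scholium}
\label{Sch}
The same proof gives the following.
\begin{itemize}
\item[{\rm (i)}] A lift given on a downward closed subset of $D$ extends, unchanged, to a lift on $D$.
\item[{\rm (ii)}] The poset $D$ may be infinite, provided each $\Lm^0(d)$ is finite and has a forest as its ind-crown.
\item[{\rm (iii)}] The category $\El$ may be any exact category with enough injectives, if $\ulEl$ is taken to be its
quotient by the morphisms that factor through an injective object.
\end{itemize}
\end{Scholium}

Indeed, the step at $d$ involves only $\Lm(d)$ and alters no earlier data, and projectivity has not been used.

\begin{aside}
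\begin{Example}
\label{ExCycle}
{\it Scholium~\ref{Sch}.{\rm (i)} can fail if $D$ is not ind-flat.}

We adapt an example from \cite[Sec.~1.2]{Ku07}. Let $D = \{a,b,u,v,d\}$, with both of $a,b$ below both of $u,v$, and with
$d$ on top. The ind-crown of $\Lm^0(d)$ is a cycle of length $4$. Let $\El$ be the category of finite dimensional
$\mathbf{Q}$-vector spaces, in which all objects are bijective. Lift $X=0$ on $\Lm^0(d)$ by placing $\mathbf{Q}$ at each
element, with $\eta_{a,u} = \eta_{a,v} = \eta_{b,u} = 1$ and $\eta_{b,v} = 2$. In a commutative extension to $D$, we
have $\eta_{u,d} = \eta_{v,d}$ because of $a$, and $\eta_{u,d} = 2\eta_{v,d}$ because of $b$. So $\eta_{v,d} = 0$, which is
not a monomorphism.
\end{Example}
\end{aside}

\section{Work of K\"unzer, Freuder and Dwyer-Kan-Smith}
\label{SecWork}

The theorem and the notions of ind-crown and ind-flatness are due to {\sc K\"unzer} \cite{Ku07}. From his proof we have
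kept the plan of adjoining one element at a time, of working through the ind-crown vertex by vertex, and of adding a
bijective summand to obtain pure monomorphisms. The second paragraph of the proof of Lemma~\ref{LemThread} is his
argument for passing from the ind-crown to the whole poset \cite[Sec.~1.2]{Ku07}, carried out for sets.
We depart from his proof at two points.

\begin{itemize}
\item[(i)] To make a triangle $p<q<d$ commute, he adds a summand to the object at $q$ \cite[Sec.~2.3]{Ku07}. This takes
place in an auxiliary category of prediagrams. It may destroy the pure monomorphy of morphisms leaving $q$, which
is restored by a further induction over the whole poset \cite[Sec.~2.2]{Ku07}. In Lemma~\ref{LemCocone}, we only change the
representative of the morphism from $q$ to $d$, and there is nothing to restore.
\item[(ii)] To map a diagram into a bijective object by compatible pure monomorphisms, he first shows that its direct
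limit exists and that the morphisms to the limit are pure monomorphisms \cite[Sec.~1.2]{Ku07}. Step (b) above obtains
such a family from Lemma~\ref{LemCocone}, which is needed for step (a) anyway.
\end{itemize}

Taken separately, our tools are familiar. The first paragraph of the proof of Lemma~\ref{LemThread} is the principle that
a locally consistent system of constraints on a tree can be solved without backtracking; cf.\ {\sc Freuder} \cite{Fr82}.
The surjectivity in Lemma~\ref{LemCocone} is the additive form of the homotopy extension property of a cofibration.
The factorisation in Lemma~\ref{LemMono} is standard; see e.g.\ the proof of \cite[Prop.~2.12]{Bu10}.

For diagrams of spaces, the corresponding lifting problem has an obstruction theory, due to {\sc Cooke} \cite{Co78} for
group actions and to {\sc Dwyer,} {\sc Kan} and {\sc Smith} \cite{DKS89} for general shapes. It is suggested in
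\cite[Sec.~5]{Ku07} that an analogous theory for Frobenius categories might account for Theorem~\ref{ThDense}. In the
ind-flat case, the proof above offers an elementary account: over a forest, each new representative has to satisfy at most
one equation, and one equation can always be satisfied.

\end{document}
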